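\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\en}{\mathrm{e}_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\eps}{\varepsilon}

\title[Fractional Morrey extremals at infinity]{Extremal functions for a fractional Morrey inequality: Decay and dipole asymptotics at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B40, 46E35}

\begin{document}

\begin{abstract}
Tavakoli proved that the extremals of the fractional Morrey inequality have a limit at infinity in dimensions $n\ge2$. We show that the limit exists in every dimension and is approached at a power rate. In a large range of parameters, including all $s$ when $n\geq2$ and $p\ge10n$, the normalized extremal is asymptotic to a positive multiple of $x_n/|x|^2$. This behavior occurs for some $s$ if and only if $p>n+2$. In dimension one we also find the exact asymptotics for $p\le2$, and we show that for $p>3$ the decay exponent is discontinuous in $s$.

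\smallskip
\noindent\textsc{Keywords:} Morrey's inequality, fractional $p$-Laplacian, decay at infinity, antisymmetric solutions
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $0<s<1$ and $sp>n$. We are interested in the nonconstant functions that give equality in the sharp Morrey inequality
\begin{equation}\label{eq:morrey}
\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^{s-\frac np}}\le C_\star\left(\iint_{\R^n\times\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\dd x\dd y\right)^{\frac1p}.
\end{equation}
Such extremals exist \cite{T,BPS}. Up to similarities of $\R^n$ and affine changes of the values there is only one, which we call $u$ throughout. It is continuous, odd in $x_n$, and satisfies
\begin{equation}\label{eq:u}
u(\en)=1,\qquad |u|\le1,\qquad (-\Delta_p)^su=c\,(\delta_{\en}-\delta_{-\en})\quad\text{for some }c>0;
\end{equation}
see \cite[Sections 3 and 5]{T}. The main theorem of Tavakoli \cite[Theorem 6.1]{T} says that $u(x)\to0$ as $|x|\to\infty$ when $n\ge2$. It gives no rate. That paper also leaves open the limit and the sign of $u$ for $n=1$, and the existence of a limit for solutions without symmetry. We prove the following.

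\begin{itemize}
\item[(i)] Every bounded $(s,p)$-harmonic function outside a ball has a limit at infinity. For all $n\ge1$ and $sp>n$ there is $\beta>0$ with $0<u(x)\le|x|^{-\beta}$ for $x_n>0$ (Section \ref{sec:limit}).
\item[(ii)] Suppose that $sp\le p-n-1$, or that $n\ge2$ and $p\ge10n$, or that $p>n+2$ and $s$ is close to $n/p$. Then, for some $\delta>0$,
\begin{equation}\label{eq:dipole}
u(x)=\kappa\frac{x_n}{|x|^2}+O(|x|^{-1-\delta}),\qquad
\kappa=\frac{n+sp}{p-1}\,\frac{\int_{\R^n}y_n|u|^{p-2}u\dd y}{\int_{\R^n}|u|^{p-2}\dd y}\in(0,\infty).
\end{equation}
This is our main result, Theorem \ref{thm:main}.
\item[(iii)] For all $p>n+2$, the bound $u=o(|x|^{-n/(p-2)})$ already implies \eqref{eq:dipole} (Proposition \ref{prop:gap}). For $p\le n+2$, $u$ is never asymptotic to a positive multiple of $x_n/|x|^2$ (Section \ref{sec:threshold}).
\item[(iv)] If $n=1$ and $p\le2$, then $u(x)\sim\ell x^{-\beta}$ as $x\to+\infty$, where $\ell>0$ and $\beta\in(0,1)$ is the zero of an explicit integral. If $n=1$ and $p>3$, the decay exponent is a discontinuous function of $s$ (Section \ref{sec:one}).
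\end{itemize}

The profile in \eqref{eq:dipole} does not depend on $s$ or $p$. It is not a solution of the equation, and its $(p-1)$-th power is not even locally integrable. It appears because, at a distant point $x$, the region $|y|\ll|x|$ contributes about
\[
|x|^{-n-sp}\Big((p-1)u(x)\int|u|^{p-2}\dd y-(n+sp)\frac{x_n}{|x|^2}\int y_n|u|^{p-2}u\dd y\Big)
\]
to the operator. If $u$ decays like $1/|x|$, the rest of the space contributes $O(|x|^{1-p-sp})$, which is of lower order exactly when $p>n+2$. The difficulty is to reach a fast enough decay in the first place. For $p>2$, the equation for odd functions on a half-space is not monotone, so the usual comparison argument is unavailable.

We do not determine the sharp rate for all parameters. It remains open for $2<p\le n+2$, and for $p>n+2$ outside the ranges in (ii). The constant $10$ is not claimed to be optimal. By (iv), some restriction on $s$ is needed when $n=1$.

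For the classical Morrey inequality, Hynd and Seuffert \cite{HS1,HS2} obtained the extremals and their limit at infinity. Hynd, Larson and Lindgren \cite{HLL} proved decay of every order below an explicit exponent, which tends to $1/3$ as $p\to\infty$. We borrow from them the idea of a planar barrier extended trivially in the other variables. Biswas and Quaas \cite{BQ} study homogeneous solutions of the fractional equation that vanish outside a cone. Such barriers offer another route to a power bound for $n\ge2$, but their exponents lie below $n/(p-1)$, hence below the value $n/(p-2)$ needed in (iii). Treating distant interactions as a monotone term of order zero is also a tool in regularity theory; see Lee, Ok and Song \cite{LOS}. Our computations by inversion follow those for radial powers in \cite{BMS,DQ,T}.

\section{Preliminaries}

\subsection{Notation}
We write $B_r=B(0,r)$, $H=\{x_n>0\}$, $\tilde y=y-2y_n\en$, $N=n+sp$, $J(t)=|t|^{p-2}t$ and
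\[
\cL v(x)=\PV\int_{\R^n}\frac{J(v(x)-v(y))}{|x-y|^{N}}\dd y .
\]
If $v$ is odd in $x_n$ and $x\in H$, then
\begin{equation}\label{eq:fold}
\cL v(x)=\PV\int_H h_{x,y}(v(x),v(y))\dd y,\qquad h_{x,y}(a,b)=\frac{J(a-b)}{|x-y|^N}+\frac{J(a+b)}{|x-\tilde y|^N}.
\end{equation}
It is often useful to rearrange $h$ as
\begin{equation}\label{eq:h2}
h_{x,y}(a,b)=J(a-b)\big(|x-y|^{-N}-|x-\tilde y|^{-N}\big)+\big(J(a-b)+J(a+b)\big)|x-\tilde y|^{-N}.
\end{equation}

We record three elementary facts. First,
\begin{equation}\label{eq:mono}
J(b+t)-J(b)\ge c_p\,t\,(|b|+t)^{p-2}\qquad(p\ge2,\ t\ge0,\ b\in\R).
\end{equation}
Second, let $\phi$ be $C^2$ near $x$, and suppose that $p\ge2$, or that $n=1$ and $\phi'(x)\neq0$. Then for small $z$
\begin{equation}\label{eq:pv}
|J(\phi(x)-\phi(x+z))+J(\phi(x)-\phi(x-z))|\le C|z|^p,
\end{equation}
so $B(x,\sigma)$ contributes $O(\sigma^{p-sp})$ to $\cL\phi(x)$. Note that $sp>n$ and $p<2$ force $n=1$. Third, put $t=|y|/|x|$ and $y^*=y/t^2$. Then $|x-y^*|^{-N}\dd y^*=t^{sp-n}|x-y|^{-N}\dd y$, and therefore
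\begin{equation}\label{eq:inv}
\cL\phi(x)=\PV\int_{B_{|x|}}\frac{J(\phi(x)-\phi(y))+t^{sp-n}J(\phi(x)-\phi(y^*))}{|x-y|^N}\dd y.
\end{equation}
The inversion changes $B(x,\sigma)$ by a set of measure $O(\sigma^{n+1})$, on which the integrand is $O(\sigma^{p-1-N})$. So it does not affect the principal value.

\subsection{Properties of solutions}
An $(s,p)$-harmonic function in $\Omega$ is a weak solution of $(-\Delta_p)^sv=0$ that is continuous in $\Omega$. As usual, solutions belong to the tail space, that is, $\int|v|^{p-1}(1+|y|)^{-N}\dd y<\infty$. We use two known results, valid for all $0<s<1<p<\infty$.

\begin{lemma}[{\cite[Theorem 1.2 and Proposition 3.1]{KKL}}]\label{lm:touch}
Let $v$ be a continuous weak subsolution near $x$. Let $\phi$ be $C^2$ near $x$ and let $v-\phi$ have a local maximum at $x$. Assume that $p\ge2$, or $\nabla\phi(x)\ne0$, or $\phi$ is constant. Then $\cL v(x)$ exists and $\cL v(x)\le0$. For supersolutions and local minima, $\cL v(x)\geq 0$.
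\end{lemma}

For constant $\phi$ one uses the admissible test function $v(x)+|y-x|^k$ with $k$ large.

\begin{lemma}[{\cite[Theorem 1.2]{DKP}, \cite[Corollary 5]{KKP}}]\label{lm:compact}
Let $v_k$ be $(s,p)$-harmonic in $\{|x|>r_k\}$, where $r_k\to0$. Suppose that $|v_k|\le g$, where $g$ is in the tail space and locally bounded in $\R^n\setminus\{0\}$. Then a subsequence converges locally uniformly in $\R^n\setminus\{0\}$ to a function that is $(s,p)$-harmonic there.
\end{lemma}

\section{Limit at infinity and power decay}\label{sec:limit}

We begin with the existence of the limit. As in \cite{T}, the proof starts from a blow-down, but it uses no symmetry and no relation between $sp$ and $n$.

\begin{theorem}\label{thm:limit}
Let $n\ge1$, $0<s<1$ and $1<p<\infty$. If $v\in L^\infty(\R^n)$ is $(s,p)$-harmonic in $\{|x|>1\}$, then $\lim_{|x|\to\infty}v(x)$ exists.
\end{theorem}

\begin{proof}
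Otherwise we may assume that the lower limit is $0$ and the upper limit is $1$. Choose $x_k$ with $R_k=|x_k|\to\infty$ and $v(x_k)\to1$. By Lemma \ref{lm:compact}, along a subsequence $v(R_k\,\cdot)$ converges to a solution $w\le1$ in $\R^n\setminus\{0\}$ that equals $1$ at some point of the unit sphere. Lemma \ref{lm:touch} at that point gives $w\equiv1$. Thus, for large $k$,
\[
v\ge\tfrac34\quad\text{on }\{R_k/2\le|y|\le2R_k\}.
\]

Let $0<\eps<1/4$. Fix a large $k$ such that $v\ge-\eps$ outside $B_{\eps R_k}$. Then fix $z$ with $|z|>2R_k$ and $v(z)<\eps$, and $j$ with $R_j>2|z|$. Let $x$ minimize $v$ over $\{R_k\le|y|\le R_j\}$. Since $v(x)<\eps$, we have $2R_k<|x|<R_j/2$. Hence $\cL v(x)\ge0$.

The annulus $\{R_k\le|y|\le R_j\}$ contributes a nonpositive amount to $\cL v(x)$. In $B_{R_k}$ the kernel is comparable to $|x|^{-N}$, and outside $B_{R_j}$ it is comparable to $|y|^{-N}$. Moreover $v(x)-v(y)\le2\eps$ outside $B_{\eps R_k}$, and $v(x)-v(y)\le-1/2$ if $R_k/2<|y|<R_k$ or $R_j<|y|<2R_j$. Therefore
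\[
\cL v(x)\le(C\eps^n+C\eps^{p-1}-c)R_k^n|x|^{-N}+(C\eps^{p-1}-c)R_j^{-sp},
\]
with $c,C>0$ independent of $\eps$. This is negative for small $\eps$, a contradiction.
\end{proof}

From now on $sp>n$. Since $u$ is odd in $x_n$, its limit at infinity is $0$. The next lemma is the common first step of our barrier arguments.

\begin{lemma}\label{lm:contact}
Let $\Phi$ be positive and continuous in $H$ with $\Phi(\en)=1$. If $u>\Phi$ somewhere in $H$, there are $\eps>0$, $c>1$ and $x\in H\setminus\{\en\}$ such that $u\le c(\Phi+\eps)$ in $H$, with equality at $x$.
\end{lemma}

\begin{proof}
For small $\eps$, the function $u/(\Phi+\eps)$ exceeds $1$ somewhere. It tends to $0$ at $\partial H$ and at infinity, and is less than $1$ at $\en$. Let $c$ be its maximum.
\end{proof}

\begin{theorem}\label{thm:power}
Let $n\ge1$ and $sp>n$. There is $\beta=\beta(n,s,p)>0$ such that $0<u(x)\le|x|^{-\beta}$ for all $x\in H$.
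\end{theorem}

\begin{proof}
For the sign we repeat the argument of \cite[Section 7]{T}, which goes back to \cite{CL}; it now applies to $n=1$ as well. If $u\le0$ somewhere in $H$, then $u$ attains a minimum $a\le0$ over $H$ at some point $x$, and $\cL u(x)\ge0$. By \eqref{eq:h2}, $h_{x,y}(a,b)\le0$ for $b\ge a$, strictly if $b>a$. So $\cL u(x)<0$, a contradiction.

Let $\Phi=|x|^{-\beta}$ with $0<\beta<\min\{1,n/(p-1)\}$, and suppose that $u\le\Phi$ fails in $H$. Take $c,\eps,x$ from Lemma \ref{lm:contact} and put $w=c(\Phi+\eps)$. Then $u\le w$ in $\R^n\setminus\{0\}$ and $\cL u(x)\le0$. If $y\notin H$ and $|x|<|y|<2|x|$, then $u(y)\le0$ and $u(x)/2\le w(y)\le u(x)$. Hence
\[
\cL u(x)\ge\cL w(x)+c_0\,u(x)^{p-1}|x|^{-sp},\qquad c_0=c_0(n,s,p)>0 .
\]
By \eqref{eq:inv}, $\cL w(x)=-\Lambda(\beta)(c|x|^{-\beta})^{p-1}|x|^{-sp}$, where
\[
\Lambda(\beta)=\int_{B_1}\frac{(|y|^{-\beta}-1)^{p-1}(1-|y|^{sp-n+\beta(p-1)})}{|\en-y|^N}\dd y .
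\]
By dominated convergence, $\Lambda(\beta)\to0$ as $\beta\to0$. Since $u(x)\ge c|x|^{-\beta}$, we get a contradiction as soon as $\Lambda(\beta)<c_0$.
\end{proof}

\section{Dipole asymptotics}\label{sec:dipole}

In this section we prove the main result.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $n/p<s<1$. Assume one of the following:
\begin{itemize}
\item[(a)] $sp\le p-n-1$;
\item[(b)] $n\ge2$ and $p\ge10n$;
\item[(c)] $p>n+2$ and $s<s_0$, for a certain $s_0=s_0(n,p)>n/p$.
\end{itemize}
Then \eqref{eq:dipole} holds as $|x|\to\infty$, for every $0<\delta<\min\{1,p-n-2\}$.
\end{theorem}

Each of the three conditions implies $p>n+2$. We first show that sufficiently fast decay improves itself to \eqref{eq:dipole}. We then establish such decay in each case.

\subsection{A decay criterion}
For a positive multiple $v$ of $u$ and $r\ge2$, put
\[
m(r)=\sup_{|y|\ge r}|v|,\qquad A(r)=\frac1r\int_{B_r}|y||v|^{p-1}\dd y+r^nm(r)^{p-1},\qquad P=\int_{B_2}|v|^{p-2}\dd y,
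\]
and $Y(r)=r^nA(r)^{p-2}/P^{p-1}$.

\begin{lemma}\label{lm:criterion}
Let $p>n+2$ and $s\le s_1<1$. There is $\eps_0=\eps_0(n,p,s_1)>0$ such that, if $Y(r)\le\eps_0$ for one $r\ge2$, then $u=O(1/|x|)$.
\end{lemma}

\begin{proof}
\textit{Step 1.} We claim that, with $C_1=C_1(n,p,s_1)$,
\begin{equation}\label{eq:key}
m(4r)\le C_1A(r)/P\qquad(r\ge2).
\end{equation}
Fix a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ in $B_3$ and $\zeta=0$ outside $B_4$. Put $\phi=m(r)\zeta(\cdot/r)$. Since $v\to0$ at infinity, $v-\phi$ attains a positive maximum over $\{|y|\ge r\}$ at a point $x$. We have $|x|>3r$ and $t:=v(x)\ge m(4r)$. By Lemma \ref{lm:touch},
\[
0\ge\int_{B_r}\frac{J(t-v(y))}{|x-y|^N}\dd y+\PV\int_{|y|>r}\frac{J(\phi(x)-\phi(y))}{|x-y|^N}\dd y .
\]
The last integral is at most $Cr^nm(r)^{p-1}|x|^{-N}$ in absolute value. This follows from \eqref{eq:pv} and scaling if $|x|\le8r$, and from the support of $\phi$ otherwise. In the first integral we use $J(t-v)\ge-J(v)+c_pt|v|^{p-2}$, by \eqref{eq:mono}. Since $J(v)$ has mean zero on $B_r$,
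\[
\Big|\int_{B_r}\frac{J(v(y))}{|x-y|^N}\dd y\Big|\le\frac C{|x|^{N+1}}\int_{B_r}|y||v|^{p-1}\dd y .
\]
Multiplying by $|x|^N$ gives $tP\le CA(r)$, which proves \eqref{eq:key}.

\textit{Step 2.} Let $L\ge4$. Splitting the integral in $A(Lr)$ at $r$ and $4r$, we find, with $C_2=C_2(n)$,
\[
A(Lr)\le C_2\big(L^{-1}A(r)+L^nr^nm(4r)^{p-1}\big)\le C_2A(r)\big(L^{-1}+L^nC_1^{p-1}Y(r)\big).
\]
Fix $\beta$ with $\frac{n+1}{p-1}<\beta<1$. Since $p>n+2$, also $\beta(p-2)>n$. Fix $L$ with $2C_2/L\le L^{-\beta}$, and let $\eps_0=L^{-n-1}C_1^{1-p}$. If $Y(r)\le\eps_0$, then
\[
A(Lr)\le L^{-\beta}A(r),\qquad Y(Lr)\le L^{n-\beta(p-2)}Y(r)\le\eps_0 .
\]
Iterating and using \eqref{eq:key}, we get $m(R)=O(R^{-\beta})$. As $\beta(p-1)>n+1$, this gives $A(R)=O(1/R)$. Another use of \eqref{eq:key} completes the proof.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $p>n+2$ and $u=o(|x|^{-n/(p-2)})$ as $|x|\to\infty$. Then \eqref{eq:dipole} holds for every $0<\delta<\min\{1,p-n-2\}$.
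\end{proposition}

\begin{proof}
Since $n/(p-2)<1$, the assumption gives $A(r)=o(r^{-n/(p-2)})$, that is, $Y(r)\to0$. By Lemma \ref{lm:criterion}, $|u(y)|\le C/(1+|y|)$. So the two integrals in \eqref{eq:dipole} converge, and their parts outside $B_R$ are $O(R^{n+2-p})$. Both are positive by Theorem \ref{thm:power}.

Put $D(x)=x_n/|x|^2$. Let $R=|x_0|$ be large and $\phi(y)=\kappa D(y)+C_0R^{-3}|y-x_0|^2$. If $C_0$ is large, independently of $R$, the maximum of $u-\phi$ over $\overline{B(x_0,R/2)}$ is attained at some $x\in B(x_0,R/10)$. There $\cL u(x)\le0$. The complement of $B_{R/4}$ contributes at least $-CR^{1-p-sp}$ to $\cL u(x)$: in $B(x,R/4)$ we compare with $\phi$ and use \eqref{eq:pv}, and elsewhere we use $|u|\le C/R$. Thus
\begin{equation}\label{eq:inner}
\int_{B_{R/4}}\frac{|x|^N}{|x-y|^N}J(u(x)-u(y))\dd y\le CR^{n+1-p}.
\end{equation}
As $p>3$, Taylor's formula for $J$ and for the kernel shows that the integrand equals
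\[
-J(u(y))\Big(1+N\frac{x\cdot y}{|x|^2}\Big)+(p-1)|u(y)|^{p-2}u(x)+O\big(R^{-2}(1+|y|)^{3-p}\big).
\]
The error integrates to $O(R^{-1-\delta})$. By antisymmetry, $J(u)$ and $y_iJ(u)$ with $i<n$ integrate to zero. Hence \eqref{eq:inner} gives $u(x)\le\kappa D(x)+CR^{-1-\delta}$. By the choice of $x$,
\[
u(x_0)-\kappa D(x_0)\le u(x)-\phi(x)\le CR^{-1-\delta}.
\]
The lower bound follows by replacing $x_0$ with $\tilde x_0$.
\end{proof}

\subsection{Barriers}
For $x,y\in H$ put $\rho=|x-y|/|x-\tilde y|$, and let $q=N/(p-1)$. Directly from \eqref{eq:fold}, for $a>0$ and $b\ge0$,
\begin{equation}\label{eq:sign}
h_{x,y}(a,b)\ge0\iff\frac{b-a}{b+a}\le\rho^{\,q},
\end{equation}
and $h_{x,y}(a,b)>0$ if $b\le a$. The distance from $x$ to $y$ in the hyperbolic metric $|\mathrm dz|/z_n$ is $\log\frac{1+\rho}{1-\rho}$. Suppose that $\Phi$ is locally Lipschitz with $z_n|\nabla\log\Phi(z)|\le L$ almost everywhere in $H$. The same is then true of $\Phi+\eps$. So, at the point $x$ of Lemma \ref{lm:contact},
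\begin{equation}\label{eq:ratio}
\frac{u(y)}{u(x)}\le\Big(\frac{1+\rho}{1-\rho}\Big)^L\qquad\text{for all }y\in H.
\end{equation}

\begin{proposition}\label{prop:a}
If $sp\le p-n-1$, then $u(x)\le x_n/|x|^2$ in $H$.
\end{proposition}

\begin{proof}
The assumption says that $q\le1$. For $\Phi=x_n/|x|^2$ we can take $L=1$. If the claim fails, then at the point $x$ of Lemma \ref{lm:contact} we have $\cL u(x)\le0$ and, by \eqref{eq:ratio},
\[
\frac{u(y)-u(x)}{u(y)+u(x)}\le\rho\le\rho^{\,q}.
\]
So the integrand in \eqref{eq:fold} is nonnegative, and it is positive for $y$ near $\partial H$. This is a contradiction.
\end{proof}

When $q$ is slightly larger than $1$, the integrand can be negative, but only close to $x$. There we use the concavity of the barrier in the direction of its gradient.

\begin{proposition}\label{prop:b}
If $n\ge2$ and $p\ge10n$, then $u(x)\le|x|^{-1/8}$ in $H$.
\end{proposition}

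\begin{proof}
Let $\theta\in[0,\pi/2)$ be the angle between $z\in H$ and $\en$, and put
\[
\Phi(z)=\Big(\frac{|z|^4\exp(2\theta)}{z_n^3}\Big)^{-1/8}\le|z|^{-1/8}.
\]
Suppose that $u\le\Phi$ fails, and take $c,\eps,x$ from Lemma \ref{lm:contact}. After a rotation about the $x_n$-axis, $x=|x|(\sin\theta_0,0,\dots,0,\cos\theta_0)$ with $\theta_0\ge0$. Let $B=B(x,x_n/39)$.

\textit{Step 1: outside $B$.} We have
\[
z_n|\nabla\log\Phi|=\tfrac18\sqrt{\cos^2\theta+(2\cos\theta+3\sin\theta)^2}\le\tfrac18\sqrt{14}<\tfrac12 .
\]
Thus \eqref{eq:ratio} with $L=1/2$ gives
\[
\frac{u(y)-u(x)}{u(y)+u(x)}\le\frac{\rho}{1+\sqrt{1-\rho^2}}\le\frac\rho{2-\rho^2}.
\]
For $y\in H\setminus B$ we have $\rho\ge|x-y|/(|x-y|+2x_n)>1/80$. Also $q-1<\frac{n+1}{p-1}\le\frac3{19}$. The function $\rho^{3/19}(2-\rho^2)$ is log-concave and equals $1$ at $\rho=1$. It exceeds $1$ at $\rho=1/80$, because $2^{19}(1-\frac{19}{12800})>80^3$. Hence $\rho/(2-\rho^2)\le\rho^{\,q}$, and \eqref{eq:sign} gives $h_{x,y}(u(x),u(y))\ge0$ for $y\in H\setminus B$.

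\textit{Step 2: a planar majorant.} For $y\in H$ write $(y_1,y_n)=\varrho(\sin\vartheta,\cos\vartheta)$ with $|\vartheta|<\pi/2$. Put
\[
g(y)=\varrho\,G(\vartheta),\qquad G(\vartheta)=\frac{\exp(2\vartheta)}{\cos^3\vartheta},\qquad\Psi=g^{-1/8},\qquad k=\frac{G'}{G}=2+3\tan\vartheta .
\]
Since $g=\varrho^4\exp(2\vartheta)/y_n^3$, $\varrho\le|y|$ and $\vartheta\le\theta$, we have $\Psi\ge\Phi$, with equality at $x$. So the smooth function $c(\Psi+\eps)$ touches $u$ from above at $x$, and $\cL u(x)\le0$. Moreover $g$ is convex in $H$, because $G+G''=G(1+k^2+k')>0$.

Let $\nu=\nabla g(x)/|\nabla g(x)|$. We claim that $\partial_{\nu\nu}\Psi<0$ in $B$. Fix $y\in B$, and put $\alpha=\vartheta-\theta_0$ and $k_0=k(\theta_0)$. In the polar frame at $y$, the vector $\nu$ is parallel to $\mu\,\mathrm e_\varrho+\mathrm e_\vartheta$, where
\[
\mu=\frac{1+k_0\tan\alpha}{k_0-\tan\alpha}.
\]
Along $\mu\,\mathrm e_\varrho+\mathrm e_\vartheta$, the first and second derivatives of $\log g$ are $(\mu+k)/\varrho$ and $(1+k'-2\mu k-\mu^2)/\varrho^2$. So $\partial_{\nu\nu}\Psi(y)$ has the sign of
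\[
Q=\tfrac18(\mu+k)^2+\mu^2+2\mu k-1-k'=\tfrac18k^2+\tfrac94\mu k+\tfrac98\mu^2-1-k'.
\]
Since $y\in B$, we have $|\sin\alpha|\le\frac1{39}\cos\theta_0$. Hence $|\tan\alpha|\le\frac1{38}\cos\theta_0$ and $\cos\vartheta\ge0.97\cos\theta_0$. Together with $2\le k_0\cos\theta_0\le\sqrt{13}$, this gives
\[
k_0|\tan\alpha|\le0.1,\qquad0<\mu\le\frac{1.12}{k_0}\le0.56,\qquad|k-k_0|=\frac{3|\sin\alpha|}{\cos\vartheta\cos\theta_0}\le0.04\,k_0 .
\]
Therefore $\mu k\le1.2$. With $T=\tan\vartheta$,
\[
Q\le\tfrac18(2+3T)^2+2.7+0.36-4-3T^2=-0.44+\tfrac32T-\tfrac{15}8T^2\le-0.14 .
\]
This proves the claim.

\textit{Step 3: inside $B$.} Write the points of $B$ as $z\pm t\nu$ with $(z-x)\cdot\nu=0$. By the convexity of $g$ we have $\Psi(z)\le\Psi(x)$. By Step 2,
\[
\Psi(z+t\nu)+\Psi(z-t\nu)\le2\Psi(z)\le2\Psi(x).
\]
The two points are equidistant from $x$, and $J$ is odd and increasing. Hence
\[
\PV\int_B\frac{J(u(x)-u(y))}{|x-y|^N}\dd y\ge c^{p-1}\,\PV\int_B\frac{J(\Psi(x)-\Psi(y))}{|x-y|^N}\dd y\ge0 .
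\]
The second term of $h_{x,y}$ is positive in $B$. Together with Step 1, this gives $\cL u(x)>0$, a contradiction.
\end{proof}

\subsection{The limit $sp\to n$}
Put
\[
\gamma=\frac{sp-n}{p-1},\qquad\tau(x)=\log\frac{|x+\en|}{|x-\en|}.
\]

\begin{proposition}\label{prop:c}
Let $p>n+2$. If $\gamma$ is small enough, then, with $C=C(n,p)$,
\[
\sup_{\R^n}\left|\frac u\gamma-\operatorname{sgn}(\tau)\frac{1-\exp(-\gamma|\tau|)}\gamma\right|\le C\gamma^{\frac1{p-1}} .
\]
\end{proposition}

\begin{proof}
Let $\mu=1/(4p)$. We assume that $\gamma\le\mu/2$ and $sp-n\le\min\{1/4,p-n-2\}$. All constants depend only on $n$ and $p$.

\textit{Step 1: change of variables.} The inversion $T(x)=-\en+2(x+\en)/|x+\en|^2$ satisfies $|T(x)|=\exp(-\tau(x))$. It turns the reflection $x\mapsto\tilde x$ into $\xi\mapsto\xi^\circ=\xi/|\xi|^2$. The function $U=\gamma^{-1}u\circ T$ is continuous, with
\[
U(0)=1/\gamma,\qquad U(-\en)=0,\qquad U(\xi^\circ)=-U(\xi).
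\]
Up to a positive factor, $T$ turns $\cL$ into
\[
\cM f(\xi)=\int_{\R^n}\frac{J(f(\xi)-f(\eta))}{|\xi-\eta|^N}|\eta+\en|^{sp-n}\dd\eta .
\]
As $sp\le p-2$, no principal value is needed at points where a Lipschitz function touches $f$. By Lemma \ref{lm:touch}, $\cM U(\xi)\le0$ if a $C^{1,1}$ function touches $U$ from above at $\xi\notin\{0,-\en\}$. The reverse inequality holds for touching from below.

Let $\phi_0=(1-|\xi|^\gamma)/\gamma$ for $|\xi|\le1$, extended by $\phi_0(\xi^\circ)=-\phi_0(\xi)$. It is locally $C^{1,1}$ away from $0$. We have to bound $U-\phi_0$. Fix a radial function $\chi$, smooth away from $0$, with $0\le\chi\le1$, $\chi(\xi^\circ)=\chi(\xi)$ and $\chi=|\xi|^\mu$ in $B_{1/2}$. Put
\[
\phi_\pm=\phi_0\mp\gamma\chi,\qquad\Psi_\pm=\frac{1-|\xi|^\gamma}\gamma\mp\gamma|\xi|^\mu .
\]

\textit{Step 2: the barriers.} We claim that
\begin{equation}\label{eq:Mphi}
\pm\cM\phi_\pm(\xi)\ge-C\gamma\qquad\text{for }0<r:=|\xi|\le1 .
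\end{equation}
In \eqref{eq:inv} for $\Psi_\pm$ at $\xi$, with $t=|\eta|/r<1$, the numerator is $J(X)-J(Z)$, where
\[
Z=r^\gamma\frac{1-t^\gamma}\gamma\pm\gamma r^\mu(1-t^\mu),\qquad X-Z=\pm\gamma r^\mu(1-t^\mu)(t^{\gamma-\mu}-1).
\]
Thus it always has the sign $\pm$. For $1/4<t<1/2$ and small $\gamma$ we have $Z\ge cr^\gamma$ and $|X-Z|\ge c\gamma r^\mu$. By \eqref{eq:mono},
\begin{equation}\label{eq:LPsi}
\pm\cL\Psi_\pm(\xi)\ge c\gamma r^{\gamma(p-2)+\mu-sp}\ge c\gamma r^{\mu-n}.
\end{equation}

Next, $E_\pm=(\phi_\pm-\Psi_\pm)/\gamma$ vanishes in $B_{1/2}$. Each of the radial functions $f=\phi_\pm,\Psi_\pm,E_\pm$ satisfies $|\nabla f(\eta)|\le C(1+|\eta|)^\mu/|\eta|$. Hence
\[
|f(\xi)-f(\eta)|\le C\omega,\qquad\omega=\Big|\int_1^{|\eta|/r}(1+t)^\mu\frac{\mathrm dt}t\Big| ,
\]
and also $|E_\pm(\xi)-E_\pm(\eta)|\le C\omega\,(r+|\eta|)^{1/2}$. The weight in $\cM$ satisfies
\[
\big||\eta+\en|^{sp-n}-1\big|\le C\gamma|\eta|^{1/2}\big(1+|\eta+\en|^{-1/2}\big).
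\]
It follows that
\[
|\cM\phi_\pm(\xi)-\cL\Psi_\pm(\xi)|\le C\gamma\int_{\R^n}\frac{\omega^{p-1}(r+|\eta|)^{1/2}(1+|\eta+\en|^{-1/2})}{|\xi-\eta|^N}\dd\eta\le C\gamma r^{\frac12-sp}.
\]
Outside $B(-\en,1/4)$ the last bound follows by scaling. The scaled integral converges at $\xi/r$ because $p-1-N\ge1-n$, and at infinity because $\mu(p-1)+\frac12<\frac34$. Inside $B(-\en,1/4)$, the factor $\omega^{p-1}|\xi-\eta|^{-N}$ is at most $Cr^{-1/4}$ if $r\le1/2$, and at most $C|\xi-\eta|^{1-n}$ otherwise. Since $r^{1/2-sp}\le r^{1/4-n}$ and $\mu<1/4$, \eqref{eq:LPsi} now gives \eqref{eq:Mphi}.

\textit{Step 3: comparison.} We have $(U-\phi_+)(\xi^\circ)=(\phi_--U)(\xi)$. So $U-\phi_+$ and $\phi_--U$ have the same supremum $M$, and one of them attains it at some $\xi\in\overline{B_1}$. Say it is $w=U-\phi_+$; the other case is symmetric. Suppose that $M>2\gamma$. Then $\xi\notin\{0,-\en\}$, so $\cM U(\xi)\le0$.

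Since $w(\eta)+w(\eta^\circ)\le2\gamma$, we have $w\le\gamma$ on a subset of $\{\frac13<|\eta|<\frac12\}\cup\{2<|\eta|<3\}$ of measure at least $c$. By \eqref{eq:mono} and \eqref{eq:Mphi},
\[
0\ge\cM U(\xi)\ge\cM\phi_+(\xi)+c(M-\gamma)^{p-1}\ge-C\gamma+c(M-\gamma)^{p-1}.
\]
In every case $|U-\phi_0|\le M+\gamma\le C\gamma^{1/(p-1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
In case (a), combine Propositions \ref{prop:a} and \ref{prop:gap}. In case (b) we have $n/(p-2)\le1/9<1/8$, so Propositions \ref{prop:b} and \ref{prop:gap} apply.

For (c), take $\eps_0$ from Lemma \ref{lm:criterion} with $s_1=1-2/p$. Let $Y_\tau$ be the quantity $Y$ formed with $\tau$ in place of $v$. The function $\tau$ has only logarithmic singularities and is $O(1/|x|)$. Hence $Y_\tau(r)=O(r^{n+2-p})$, and we can fix $r$ with $Y_\tau(r)<\eps_0$. By Proposition \ref{prop:c}, as $s\downarrow n/p$ the functions $v=u/\gamma$ converge to $\tau$, uniformly away from $\pm\en$, and $|v|\le|\tau|+1$. Thus $Y(r)\to Y_\tau(r)$. For $s$ close to $n/p$, Lemma \ref{lm:criterion} gives $u=O(1/|x|)$, and Proposition \ref{prop:gap} applies.
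\end{proof}

\section{Sharpness of the threshold $p=n+2$}\label{sec:threshold}

Together with Theorem \ref{thm:main}(c), the next result shows that the dipole behavior occurs for some $s$ if and only if $p>n+2$.

\begin{theorem}\label{thm:threshold}
If $p\le n+2$, there is no $\kappa>0$ with $u(x)=\kappa x_n/|x|^2+o(1/|x|)$.
\end{theorem}

\begin{proof}
Let $D(x)=x_n/|x|^2$. We first show that, for $p<n+2$,
\begin{equation}\label{eq:LD}
\lim_{\sigma\to0}\int_{|y|>\sigma,\ |y-\en|>\sigma}\frac{J(1-D(y))}{|\en-y|^N}\dd y<0 .
\end{equation}
Substitute $y=z/|z|^2$. The integrand becomes $J(1-z_n)|z-\en|^{-N}|z|^{sp-n}$. Up to an error $O(\sigma^{p-sp}+\sigma^{n+2-p})$, the domain becomes $\{\sigma<|z-\en|<1/\sigma\}$. Pair each $z$ with $z_n>1$ with its mirror image $z'$ in $\{z_n=1\}$. The integral is then
\[
-\int_{z_n>1,\ \sigma<|z-\en|<1/\sigma}\frac{(z_n-1)^{p-1}\big(|z|^{sp-n}-|z'|^{sp-n}\big)}{|z-\en|^N}\dd z .
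\]
Since $|z'|<|z|$, this proves \eqref{eq:LD}.

Now suppose that $\kappa$ exists, and let $u_R=\kappa^{-1}Ru(R\,\cdot)$. Then $|u_R(y)|\le C/|y|$, and $u_R\to D$ uniformly outside every ball $B_\sigma$ as $R\to\infty$. Let $x=x_R$ minimize $u_R(y)-D(y)+|y-\en|^2$ over $\overline{B(\en,1/2)}$. Then $x\to\en$ and $a:=u_R(x)\to1$. By Lemma \ref{lm:touch}, $\cL u_R(x)\ge0$ for large $R$.

Fix a small $\sigma$. By \eqref{eq:pv}, the ball $B(x,\sigma)$ contributes at most $C\sigma^{p-sp}$ to $\cL u_R(x)$. The contribution of the complement of $B(x,\sigma)\cup B_\sigma$ converges to the integral in \eqref{eq:LD}. The remaining part is
\[
I_R=\int_{H\cap B_\sigma}h_{x,y}(a,u_R(y))\dd y .
\]
By \eqref{eq:h2}, its integrand is $O(1+|y|^{2-p})$. If $p<n+2$, we let $R\to\infty$ and then $\sigma\to0$, and contradict \eqref{eq:LD}.

Let $p=n+2$. It suffices to show that $I_R\to-\infty$ for fixed $\sigma$. With $b=u_R(y)$, \eqref{eq:h2} and Taylor's formula give
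\[
h_{x,y}(a,b)=\frac2{|x|^N}\Big((p-1)ab^{p-2}-N\frac{x_ny_n}{|x|^2}b^{p-1}\Big)+O(|y|^{1-n}).
\]
Let $S_k$ be the integral of $\omega_n^k$ over the upper unit half-sphere. The assumed asymptotics of $u$ give
\[
\int_{H\cap B_\sigma}u_R^{p-2}\dd y\sim S_{p-2}\log R,\qquad\int_{H\cap B_\sigma}y_nu_R^{p-1}\dd y\sim S_p\log R .
\]
Since $S_p=\frac{p-1}{p+n-2}S_{p-2}=\frac{p-1}{2n}S_{p-2}$ and $N>2n$,
\[
I_R\sim2(p-1)S_{p-2}\Big(1-\frac N{2n}\Big)\log R\to-\infty.\qedhere
\]
\end{proof}

\section{Extremals in dimension one}\label{sec:one}

In this section $n=1$ and $N=1+sp$. By Theorem \ref{thm:main}(a), $u(x)\sim\kappa/x$ whenever $1<sp\le p-2$. Here we treat two regimes with slower decay. Put
\[
h_t(b)=\frac{J(1-b)}{|1-t|^N}+\frac{J(1+b)}{(1+t)^N},\qquad\lambda(\beta)=\PV\int_0^\infty h_t(t^{-\beta})\dd t .
\]

\begin{theorem}\label{thm:one}
Let $n=1$ and $1/s<p\le2$. Then $\lambda$ has exactly one zero $\beta$ in $(0,1)$, and $x^\beta u(x)$ converges to some $\ell\in(0,1]$ as $x\to+\infty$.
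\end{theorem}

\begin{proof}
For a function $\Psi\geq0$ on $(0,\infty)$ with $\Psi(x)>0$, let $\cL\Psi(x)$ be given by \eqref{eq:fold}, that is,
\[
\cL\Psi(x)=x^{-sp}\Psi(x)^{p-1}\,\PV\int_0^\infty h_t\big(\Psi(tx)/\Psi(x)\big)\dd t .
\]
Since $p\le2$, the function $h_t$ is strictly decreasing on $[0,\infty)$. Indeed $h_t'=-(p-1)k_t$, where
\[
k_t(b)=|1-b|^{p-2}|1-t|^{-N}-(1+b)^{p-2}(1+t)^{-N}>0.
\]
For $t\le1/2$ and $b\ge1$ we also have
\begin{equation}\label{eq:hb}
-Ctb\le h_t(b)\le h_t(0)\le C .
\end{equation}

\textit{Step 1: the exponent and the upper bound.} Substituting $1/t$ for $t>1$, we get
\[
\lambda(\beta)=\int_0^1G_t(t^{-\beta})\dd t,\qquad G_t(b)=h_t(b)+t^{sp-1}h_t(1/b).
\]
For $b>1$, $G_t'(b)=-(p-1)k_t(b)(1-t^{sp-1}b^{-p})<0$. By \eqref{eq:hb}, and since $G_t(t^{-\beta})=O((1-t)^{p-N})$ near $t=1$, the function $\lambda$ is continuous on $[0,1]$. It is strictly decreasing, $\lambda(0)>0$, and $\lambda(1)<0$ by \eqref{eq:LD}. So it has exactly one zero $\beta$.

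We have $u\le x^{-\beta}$ on $(0,\infty)$. Otherwise, at the point $x$ of Lemma \ref{lm:contact} with $\Phi=x^{-\beta}$, we would have $0\ge\cL u(x)\ge c^{p-1}\cL(\Phi+\eps)(x)>c^{p-1}\cL\Phi(x)=0$.

\textit{Step 2: a subsolution.} For small $\sigma>0$ put $\eta=\sigma^{3/4}$ and
\[
\Psi(x)=x^{-\beta}(1+\eta x^{-1/2}),\qquad\hat\Psi=\Psi\,\mathbf 1_{[\sigma,\infty)}.
\]
Let $x\ge1$, $0<t<1$ and $b(t)=\Psi(tx)/\Psi(x)$. By the Cauchy--Schwarz inequality, $\Psi(x/t)/\Psi(x)\ge1/b(t)$. Also $b(t)\ge t^{-\beta}$, and $b(t)-t^{-\beta}\ge c\eta x^{-1/2}$ for $1/4\le t\le1/2$. Therefore
\[
\frac{x^{sp}\cL\Psi(x)}{\Psi(x)^{p-1}}\le\int_0^1G_t(b(t))\dd t\le\lambda(\beta)-c\eta x^{-1/2}=-c\eta x^{-1/2}.
\]
By \eqref{eq:hb}, replacing $\Psi$ with $\hat\Psi$ increases the left side by at most
\[
C\int_0^{\sigma/x}(1+tb(t))\dd t\le C\int_0^{\sigma/x}\big(2+\eta(tx)^{-1/2}\big)\dd t\le C\sigma/x .
\]
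So $\cL\hat\Psi<0$ on $[1,\infty)$ for all small $\sigma$.

Let $R\ge1$, $c>0$ and $u_R=R^\beta u(R\,\cdot)$. We claim that
\begin{equation}\label{eq:propag}
u_R\ge c\Psi\text{ on }[\sigma,1]\quad\Longrightarrow\quad u_R\ge c\Psi\text{ on }[1,\infty).
\end{equation}
If not, $u_R-c\Psi$ attains a negative minimum $-\eps$ over $[\sigma,\infty)$ at some $x>1$, where $\cL u_R(x)\ge0$. Then $u_R\ge(c\hat\Psi-\eps)_+$ on $(0,\infty)$, with equality at $x$. Passing from $c\hat\Psi$ to $(c\hat\Psi-\eps)_+$ does not increase either argument of $J$ in \eqref{eq:fold}. Hence
\[
\cL u_R(x)\le\cL\big((c\hat\Psi-\eps)_+\big)(x)\le\cL(c\hat\Psi)(x)<0,
\]
a contradiction.

\textit{Step 3: the limit.} Let $\ell=\limsup_{x\to\infty}x^\beta u(x)\le1$. By \eqref{eq:propag} with $R=1$ and the positivity of $u$, we have $\ell>0$. Choose $R_k\to\infty$ with $u_{R_k}(1)\to\ell$. Since $|u_{R_k}|\le|x|^{-\beta}$ and $\beta(p-1)<1$, Lemma \ref{lm:compact} gives an odd limit $w$ along a subsequence. It satisfies $0\le w\le\ell x^{-\beta}$ on $(0,\infty)$ and $w(1)=\ell$. Thus $\cL w(1)\le0=\cL(\ell x^{-\beta})(1)$, and the strict monotonicity of $h_t$ forces $w=\ell x^{-\beta}$.

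Let $c<\ell/(1+\sigma^{1/4})$. For large $k$ we have $u_{R_k}\ge c\Psi$ on $[\sigma,1]$. So \eqref{eq:propag} gives $\liminf_{x\to\infty}x^\beta u(x)\ge c$. We conclude by letting $\sigma\to0$.
\end{proof}

For $p=2$, $u$ is a multiple of $|x+1|^{2s-1}-|x-1|^{2s-1}$, and $\beta=2-2s$. Our last result shows that Theorem \ref{thm:main}(b) has no analogue for $n=1$.

\begin{theorem}\label{thm:slow}
Let $n=1$, $p>1$ and $\beta>0$. If $s$ is close enough to $1$, then $\limsup_{x\to\infty}x^\beta u(x)>0$.
\end{theorem}

\begin{proof}
We may assume that $\beta(p-1)<1$ and $s\ge1/2$. Suppose that $x^\beta u(x)\to0$, and let $x_0$ maximize $x^\beta u(x)$ over $(0,\infty)$. Put $v=u(x_0\,\cdot)/u(x_0)$. Then $v(1)=1$ and $0<v\le y^{-\beta}$ on $(0,\infty)$. By \eqref{eq:u}, $v$ is a weak supersolution in $(0,\infty)$. Let $\eps=(1-2^{-\beta})/2$ and
\[
\psi(y)=1-2(1-y)_+^{1/2}-\eps(y-1)_+^{1/2}.
\]
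We have $v(2)<\psi(2)$ and $v(1)=\psi(1)$, while $\psi\le0$ for $y\le3/4$ and for $y\ge1+\eps^{-2}$. So $v-\psi$ has a negative minimum over $(0,\infty)$ at some $x>3/4$ with $0<d:=|x-1|<\eps^{-2}$. There $\cL v(x)\ge0$, and $v(x)-v(y)\le\psi(x)-\psi(y)$ for all $y>0$.

The constants below depend only on $p$ and $\beta$. For $|y-x|<d/2$, $|\psi'|$ is comparable to $d^{-1/2}$ and $\psi''\ge cd^{-3/2}$. Pairing $x+z$ with $x-z$, this interval contributes at most
\[
-c\,d^{-\frac{p+1}2}\int_0^{d/2}z^{p-1-sp}\dd z\le-\frac{c}{1-s}\,d^{\frac{p-1}2-sp}
\]
to $\cL v(x)$. The rest of $(0,\infty)$ contributes at most $Cd^{\frac{p-1}2-sp}$, because $|\psi(x)-\psi(y)|\le2|x-y|^{1/2}$. For $y<0$ we have $v(x)-v(y)\le1+|y|^{-\beta}$, so this half-line contributes at most $C\le C'd^{\frac{p-1}2-sp}$. Hence $\cL v(x)<0$ for $s$ close to $1$, a contradiction.
\end{proof}

\begin{remark}
Fix $n=1$ and $p>3$, and let $\beta_*(s)=\sup\{\beta:u=O(|x|^{-\beta})\}$. By Theorem \ref{thm:main}, $\beta_*(s)=1$ for $s\le1-2/p$. By Theorem \ref{thm:slow}, $\beta_*(s)\to0$ as $s\to1$. By Proposition \ref{prop:gap}, $\beta_*$ takes no value in $(\frac1{p-2},1)$. Hence $\beta_*$ is discontinuous in $s$.
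\end{remark}

\begin{thebibliography}{99}

\bibitem{BQ} R.~Biswas and A.~Quaas, \emph{Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity}, arXiv:2611.07157.

\bibitem{BMS} L.~Brasco, S.~Mosconi and M.~Squassina, \emph{Optimal decay of extremals for the fractional Sobolev inequality}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Paper No. 23.

\bibitem{BPS} L.~Brasco, F.~Prinari and F.~Sk, \emph{On Morrey's inequality in Sobolev-Slobodecki\u{\i} spaces}, arXiv:2309.06058.

\bibitem{CL} W.~Chen and C.~Li, \emph{Maximum principles for the fractional $p$-Laplacian and symmetry of solutions}, Adv. Math. \textbf{335} (2018), 735--758.

\bibitem{DQ} L.~M.~Del Pezzo and A.~Quaas, \emph{The fundamental solution of the fractional $p$-Laplacian}, arXiv:2307.07621.

\bibitem{DKP} A.~Di Castro, T.~Kuusi and G.~Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1279--1299.

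\bibitem{HLL} R.~Hynd, S.~Larson and E.~Lindgren, \emph{Decay of extremals of Morrey's inequality}, arXiv:2306.03471.

\bibitem{HS1} R.~Hynd and F.~Seuffert, \emph{Extremal functions for Morrey's inequality}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 903--945.

\bibitem{HS2} R.~Hynd and F.~Seuffert, \emph{Asymptotic flatness of Morrey extremals}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 159.

\bibitem{KKL} J.~Korvenp\"a\"a, T.~Kuusi and E.~Lindgren, \emph{Equivalence of solutions to fractional $p$-Laplace type equations}, J. Math. Pures Appl. \textbf{132} (2019), 1--26; arXiv:1605.03455.

\bibitem{KKP} J.~Korvenp\"a\"a, T.~Kuusi and G.~Palatucci, \emph{Fractional superharmonic functions and the Perron method for nonlinear integro-differential equations}, Math. Ann. \textbf{369} (2017), 1443--1489; arXiv:1605.00906.

\bibitem{LOS} H.-S.~Lee, J.~Ok and K.~Song, \emph{$C^{1,\alpha}$-regularity of weak solutions to the fractional $p$-Laplace equation in the full parameter range}, arXiv:2612.21576.

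\bibitem{T} A.~Tavakoli, \emph{Extremal functions for a fractional Morrey inequality: Symmetry properties and limit at infinity}, Ann. Fenn. Math. \textbf{49} (2024), 349--385; arXiv:2309.06818.

\end{thebibliography}

\end{document}
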